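\documentclass[final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption~A-\kern-0pt}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\He}{^{\mathsf H}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bC}{{\bf C}} \newcommand{\bD}{{\bf D}} \newcommand{\bF}{{\bf F}}
\newcommand{\bH}{{\bf H}} \newcommand{\bI}{{\bf I}} \newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}} \newcommand{\bT}{{\bf T}} \newcommand{\bY}{{\bf Y}}
\newcommand{\be}{{\bf e}} \newcommand{\bh}{{\bf h}} \newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}} \newcommand{\bu}{{\bf u}} \newcommand{\bv}{{\bf v}}
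\newcommand{\bx}{{\bf x}} \newcommand{\by}{{\bf y}}
\newcommand{\oQ}{\overline{\bf Q}}

\title{A Short Proof of the Deterministic Equivalents for\\
Multi-Cell Polynomial Expansion Precoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truncated polynomial expansion (TPE) precoding lets a large antenna array
suppress interference without inverting a matrix. Its design for multi-cell
systems with pilot contamination rests on a theorem of Kammoun, M\"uller,
Bj\"ornson, and Debbah, which gives deterministic equivalents for two bilinear
forms of a resolvent. The original proof reduces these forms to traces by
removing a column, and then imports the random matrix theorem of Wagner,
Couillet, Debbah, and Slock. We give a direct proof that needs neither step. One
Gaussian integration by parts yields both bilinear forms together with the
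fixed-point equations. One variance estimate bounds the errors, and stability
follows because matrix inversion reverses order. Only textbook facts are
quoted. The proof also gives an $\Oh(1/K)$ error for $K$ users per cell, and it
does not need the channel covariances to lie in a space of fixed dimension.
\end{abstract}

\section{Introduction}

In a large-scale multi-cell MIMO system, each of $L$ base stations (BSs) uses
$M$ antennas to serve $K$ user terminals (UTs), with $M$ and $K$ both large. The
BSs precode with channel estimates that are contaminated by the reuse of pilots
across cells. Truncated polynomial expansion (TPE) precoding keeps the cost low
by using a matrix polynomial in place of the inverse required by regularized
zero-forcing.

To choose the polynomial offline, one needs the
signal-to-interference-and-noise ratios (SINRs) as functions of the channel
statistics. Kammoun, M\"uller, Bj\"ornson, and Debbah \cite{KMBD} expressed the
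SINRs through the derivatives of two bilinear forms, $X(t)$ and $Z(t)$, of a
resolvent. Their main result \cite[Theorem~4]{KMBD} gives deterministic
equivalents of $\E[X(t)]$ and $\E[Z(t)]$, and states that the derivatives of $X$
at zero have vanishing variance. Two difficulties are involved. Each column of
the estimated channel matrix has its own covariance, which leads to $K$ coupled
equations. Moreover, the vectors in the bilinear forms are correlated with the
resolvent. In \cite{KMBD}, the first difficulty is passed to
\cite[Theorem~1]{WCDS} and the second is handled by a leave-one-out analysis.

In this paper, we treat both difficulties with a single identity,
\eqref{eq:key} below. Three substitutions in it give the coupled equations, the
formula for $X$, and the formula for $Z$ with its pilot contamination term. It
remains to compare an approximate solution of the equations with the exact one,
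and for this it is enough to look at the coordinates where their ratio is
largest and smallest.

The tools are not new. Integration by parts and the Poincar\'e--Nash inequality
form the Gaussian method developed for MIMO channels in \cite{HKLNP} and applied
to column-dependent covariances in \cite{KA,BGC}. The extremal-ratio argument is
a quantitative form of Yates's uniqueness proof for standard interference
functions \cite{Yates}. Such functions were used for the uniqueness of
deterministic equivalents in \cite{CHD}, and extremal ratios were used for the
convergence of robust scatter estimators in \cite{CPS}. Differentiating the
fixed-point equations recursively at zero is due to \cite{HDK}. Our contribution
is the short and complete proof that results from combining these ideas through
\eqref{eq:key}. Section~\ref{sec:review} compares it with the existing routes.

\subsection{Notation}

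Vectors and matrices are in boldface. We write $(\cdot)\He$ for the conjugate
transpose, $(\cdot)^*$ for the conjugate, $\|\cdot\|$ for the Euclidean or
spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the
positive semi-definite order. Further, $\var(f)=\E|f-\E f|^2$. The $n$th
derivative in $t$ is $f^{(n)}(t)$, and $f^{(n)}$ is its value at $t=0$, taken
from the right. For matrices, $\Oh(\cdot)$ refers to the spectral norm. Implied
constants depend only on $t$, on the order of differentiation, and on the
constant $c$ introduced below. In particular, they are uniform over cells and
users.

\section{System Model}

We use the model of \cite{KMBD} and keep only the hypotheses that the proof
needs.

\subsection{Channel Model}

Let $\bh_{\ell,j,m}\in\C^M$ be the channel from BS $\ell$ to UT $m$ of cell $j$,
and let $c>0$ be a constant.

\begin{assumption}\label{ass:channel}
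The channels $\bh_{\ell,j,m}\sim\mathcal{CN}({\bf 0},\bR_{\ell,j,m})$ are
independent, and $\|\bR_{\ell,j,m}\|\le c$ for all $\ell,j,m$.
\end{assumption}

\begin{assumption}\label{ass:regime}
The dimensions satisfy $M\le cK$.
\end{assumption}

Independence and a norm bound that is uniform over the users are also needed in
\cite{KMBD}, where they are hypotheses of the result imported from \cite{WCDS}.
Assumption A-\ref{ass:regime} holds in the regime
$0<\liminf K/M\le\limsup K/M<\infty$ considered there.

\subsection{Model of the Channel Estimates}

The $k$th UTs of all cells share one pilot. With training SNR $\rho_{\rm tr}>0$
and independent noise vectors ${\bf b}_{\ell,k}\sim\mathcal{CN}({\bf 0},\bI)$,
BS $\ell$ forms the MMSE estimates
\[
\widehat\bh_{\ell,\ell,k}=\bR_{\ell,\ell,k}{\bf S}_{\ell,k}
\Big(\sum_{j=1}^L\bh_{\ell,j,k}+\frac{{\bf b}_{\ell,k}}{\sqrt{\rho_{\rm tr}}}\Big),
\qquad
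{\bf S}_{\ell,k}=\Big(\frac{\bI}{\rho_{\rm tr}}+\sum_{j=1}^L\bR_{\ell,j,k}\Big)^{-1}.
\]
They are the columns of $\widehat\bH_{\ell,\ell}\in\C^{M\times K}$. Channels and
estimates are jointly circularly symmetric Gaussian, and those belonging to
different pilots are independent. With
$\bPhi_{\ell,j,k}=\bR_{\ell,\ell,k}{\bf S}_{\ell,k}\bR_{\ell,j,k}$, we have
\begin{equation}\label{eq:cov}
\E\big[\widehat\bh_{\ell,\ell,k}\widehat\bh_{\ell,\ell,k}\He\big]=\bPhi_{\ell,\ell,k},
\qquad
\E\big[\widehat\bh_{\ell,\ell,k}\bh_{\ell,j,k}\He\big]=\bPhi_{\ell,j,k},
\qquad
\|\bPhi_{\ell,j,k}\|\le c.
\end{equation}
The norm bound holds for $j=\ell$ because $\bR_{\ell,\ell,k}-\bPhi_{\ell,\ell,k}$
is the covariance of the estimation error. The Cauchy--Schwarz inequality
extends it to all $j$.

\section{Review on Deterministic Equivalents}\label{sec:review}

For $t\ge0$, the resolvent of cell $\ell$ is
\[
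\bSig(t,\ell)=\Big(\bI+\frac tK\widehat\bH_{\ell,\ell}\widehat\bH_{\ell,\ell}\He\Big)^{-1}.
\]
Its deterministic equivalent $\bT_\ell(t)$, introduced in \cite{WCDS}, is
defined by the nonnegative solution $(\delta_{\ell,k}(t))_{k=1}^K$ of
\begin{equation}\label{eq:T}
\bT_\ell(t)=\Big(\bI+\frac tK\sum_{k=1}^K
\frac{\bPhi_{\ell,\ell,k}}{1+t\delta_{\ell,k}(t)}\Big)^{-1},
\qquad
\delta_{\ell,k}(t)=\frac1K\tr\big(\bPhi_{\ell,\ell,k}\bT_\ell(t)\big).
\end{equation}
We borrow only this definition. Existence and uniqueness are proved in
Lemma~\ref{lem:compare}.

\subsection{Complexity of the Existing Proofs}

The argument of \cite{KMBD} has three layers.
\begin{enumerate}
\item Normalized traces of $\bSig(t,\ell)$ against deterministic matrices are
approximated by those of $\bT_\ell(t)$. This is \cite[Theorem~1]{WCDS}. Its
proof derives approximate equations, solves the exact ones, compares the two on
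part of the complex plane, and concludes by Vitali's theorem.
\item The bilinear forms are reduced to such traces. This uses the resolvent
with one column removed, concentration of quadratic forms, a rank-one
perturbation bound, and dominated convergence.
\item The derivatives at zero are reached by Montel's theorem and an almost sure
norm bound, for which the covariances are assumed to lie in a space of fixed
dimension. No separate argument is given for the variance claim.
\end{enumerate}

We know of no later proof of the theorem itself, but there are several
substitutes for the first layer. Kammoun and Alouini \cite{KA} use Gaussian
calculus at complex arguments, for $M<K$ and covariances that are bounded below.
Benaych-Georges and Couillet \cite{BGC} allow a fixed number of distinct
covariances. They integrate by parts separately for the two Gram resolvents, and
obtain stability from a spectral radius estimate. Louart and Couillet \cite{LC}
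work at real arguments and show that the fixed-point map contracts a
scale-invariant semi-metric, which is the closest counterpart of our stability
step. Louart \cite{Louart} combines leave-one-out identities with a stability
analysis, and Zhuang \emph{et al.} \cite{ZZXS} treat noncentral columns. These
works go beyond ours in other directions, such as non-Gaussian columns, sharper
rates, or the location of eigenvalues. Their resolvent approximations are stated
for deterministic test matrices or vectors, so the correlated vectors and the
variance claim still require further arguments.

The proof below merges the first two layers into one identity. The estimate that
bounds the error in this identity is also the variance claim. No column is
removed, no contraction factor or spectral radius is estimated, and $t$ stays
real throughout.

\section{Large-Scale Approximations for TPE Precoding}

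The TPE precoder of order $J_\ell$, with real coefficients
${\bf w}_\ell=(w_{n,\ell})_{n=0}^{J_\ell-1}$, is
\[
{\bf G}_\ell=\sum_{n=0}^{J_\ell-1}w_{n,\ell}
\Big(\frac{\widehat\bH_{\ell,\ell}\widehat\bH_{\ell,\ell}\He}{K}\Big)^n
\frac{\widehat\bH_{\ell,\ell}}{\sqrt K}.
\]
Its performance is governed by the two forms
\[
X_{j,m}(t)=\frac1K\bh_{j,j,m}\He\bSig(t,j)\widehat\bh_{j,j,m},
\qquad
Z_{\ell,j,m}(t)=\frac1K\bh_{\ell,j,m}\He\bSig(t,\ell)\bh_{\ell,j,m}.
\]
Indeed, for noise variance $\sigma^2$, the effective SINR considered in
\cite{KMBD} is
\[
\gamma_{j,m}=\frac{|{\bf w}_j^{\mathsf T}\E[{\bf a}_{j,m}]|^2}
{\sigma^2/K+\sum_{\ell}{\bf w}_\ell^{\mathsf T}\E[{\bf B}_{\ell,j,m}]{\bf w}_\ell
-|{\bf w}_j^{\mathsf T}\E[{\bf a}_{j,m}]|^2},
\]
where ${\bf a}_{j,m}\in\C^{J_j}$ and ${\bf B}_{\ell,j,m}\in\C^{J_\ell\times J_\ell}$
are indexed from zero and have entries
\begin{equation}\label{eq:aB}
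[{\bf a}_{j,m}]_n=\frac{(-1)^n}{n!}X_{j,m}^{(n)},
\qquad
[{\bf B}_{\ell,j,m}]_{n,r}=\frac{(-1)^{n+r+1}}{(n+r+1)!}Z_{\ell,j,m}^{(n+r+1)}.
\end{equation}
The following statement contains \cite[Theorem~4]{KMBD}, which is obtained by
letting $K\to\infty$.

\begin{theorem}\label{th:main}
Under Assumptions A-\ref{ass:channel} and A-\ref{ass:regime}, set
\begin{align*}
\overline X_{j,m}(t)&=\frac{\delta_{j,m}(t)}{1+t\delta_{j,m}(t)},\\
\overline Z_{\ell,j,m}(t)&=\frac1K\tr\big(\bR_{\ell,j,m}\bT_\ell(t)\big)
-\frac{t\left|\frac1K\tr\big(\bPhi_{\ell,j,m}\bT_\ell(t)\big)\right|^2}
{1+t\delta_{\ell,m}(t)}.
\end{align*}
For every fixed $t\ge0$ and every fixed integer $n\ge0$,
\begin{gather}
\E[X_{j,m}(t)]-\overline X_{j,m}(t)=\Oh(K^{-1}),\qquad
\E[Z_{\ell,j,m}(t)]-\overline Z_{\ell,j,m}(t)=\Oh(K^{-1}),\label{eq:means}\\
\var\big(X_{j,m}^{(n)}\big)=\Oh(K^{-1}),\qquad
\var\big(Z_{\ell,j,m}^{(n)}\big)=\Oh(K^{-1}).\label{eq:vars}
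\end{gather}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The two corollaries drawn in \cite{KMBD} follow from the same identity, again
with rates.

\begin{corollary}\label{cor:der}
Under the same assumptions, for every fixed $n\ge0$,
\[
\E\big[X_{j,m}^{(n)}\big]-\overline X_{j,m}^{(n)}=\Oh(K^{-1}),\qquad
\E\big[Z_{\ell,j,m}^{(n)}\big]-\overline Z_{\ell,j,m}^{(n)}=\Oh(K^{-1}).
\]
\end{corollary}
\begin{proof}
See Appendix~\ref{app:der}.
\end{proof}

\begin{corollary}
Define $\overline{\bf a}_{j,m}$ and $\overline{\bf B}_{\ell,j,m}$ by
\eqref{eq:aB} with $\overline X,\overline Z$ in place of $X,Z$. Under the same
assumptions, and for fixed TPE orders,
\[
\max_{\ell,j,m}\Big(\E\|{\bf a}_{j,m}-\overline{\bf a}_{j,m}\|^2
+\E\|{\bf B}_{\ell,j,m}-\overline{\bf B}_{\ell,j,m}\|^2\Big)=\Oh(K^{-1}).
\]
\end{corollary}
\begin{proof}
The number of entries is fixed. The variance of each entry is bounded by
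\eqref{eq:vars}, and its bias by Corollary~\ref{cor:der}.
\end{proof}

\begin{remark}
Three hypotheses of \cite{KMBD} are not used: the finite-dimensional covariance
space, the lower bound on $\frac1M\tr(\bR_{\ell,j,m})$, and the upper bound on
$K/M$. We do not claim that the rate in \eqref{eq:means} is optimal.
\end{remark}

\section{Conclusion}

The deterministic equivalents for multi-cell TPE precoding follow from one
variance estimate, one integration by parts, and one order comparison. Pilot
contamination needs no separate analysis, since it enters only as a
cross-covariance in the identity that also produces the fixed-point equations.
The argument uses the Gaussian distribution of the channels in an essential way,
and it applies to arbitrary covariances of bounded norm.

\appendices

\section{Some Useful Results}

The first two lemmas are standard. They are the only results that we quote.

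\begin{lemma}[Gaussian calculus; see, e.g., \cite{HKLNP}]\label{lem:gauss}
Let $\boldsymbol\xi\sim\mathcal{CN}({\bf 0},\bGam)$ in $\C^d$, where $\bGam$ may
be singular. Let $f:\C^d\to\C$ be continuously differentiable in the real sense,
with $f$ and its first derivatives polynomially bounded. Then
\begin{align}
\E[f(\boldsymbol\xi)\xi_i^*]&=\sum_{r=1}^d\E[\xi_r\xi_i^*]\,
\E\Big[\frac{\partial f}{\partial\xi_r}\Big]
&&\text{(integration by parts)},\label{eq:ibp}\\
\var\big(f(\boldsymbol\xi)\big)&\le\|\bGam\|\;\E\|df\|^2
&&\text{(Poincar\'e--Nash inequality)}.\label{eq:pn}
\end{align}
Here $\partial/\partial\xi_r$ is the Wirtinger derivative, which treats
$\boldsymbol\xi^*$ as constant, and $\|df\|$ is the largest modulus of a
directional derivative of $f$ at $\boldsymbol\xi$ along a unit vector.
\end{lemma}

\begin{lemma}[Nets; see, e.g., {\cite[Sections 4.2 and 4.4]{Ver}}]\label{lem:net}
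The unit sphere of $\C^d$ has a $\frac14$-net with at most $9^{2d}$ points. Any
matrix ${\bf A}$ satisfies $\|{\bf A}\|\le2\max|\be\He{\bf A}\be'|$, where $\be$
and $\be'$ range over such nets in the appropriate dimensions.
\end{lemma}

\begin{lemma}[Comparison by extremal ratios]\label{lem:compare}
Let $t\ge0$ and $\bC_1,\dots,\bC_K\succeq{\bf 0}$. For $\bq\in(0,\infty)^K$, put
\[
\bF(\bq)=\Big(\bI+t\sum_{i=1}^Kq_i\bC_i\Big)^{-1},\qquad
\psi_k(\bq)=q_k+tq_k\tr\big(\bC_k\bF(\bq)\big).
\]
There is a unique $\bp\in(0,\infty)^K$ with $\psi_k(\bp)=1$ for all $k$, and
$p_k\le1$. If $\bq\in(0,\infty)^K$ satisfies $|\psi_k(\bq)-1|\le\epsilon$ for
all $k$, then
\begin{equation}\label{eq:stab}
\max_k|q_k/p_k-1|\le\epsilon\big(1+t\max_k\tr\bC_k\big).
\end{equation}
\end{lemma}
\begin{proof}
Inversion reverses the order of positive definite matrices. Hence the continuous
map $\bq\mapsto\big(1/(1+t\tr(\bC_k\bF(\bq)))\big)_k$ preserves the
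coordinatewise order, and its $k$th coordinate lies in $[1/(1+t\tr\bC_k),1]$.
Its iterates from $(1,\dots,1)$ decrease to a fixed point $\bp$, which obeys the
same bounds and solves $\psi_k(\bp)=1$.

Let $\lambda=q_k/p_k$ be the largest ratio, and suppose that $\lambda\ge1$. Then
$\bF(\bq)^{-1}\preceq\lambda\bF(\bp)^{-1}$, so $q_k\bF(\bq)\succeq p_k\bF(\bp)$.
Therefore
\[
\psi_k(\bq)-\psi_k(\bp)\ge q_k-p_k=(\lambda-1)p_k,
\]
which gives $\lambda-1\le\epsilon/p_k$. If instead $\lambda=q_k/p_k$ is the
smallest ratio and $\lambda\le1$, the two matrix inequalities and the display
are reversed, which gives $1-\lambda\le\epsilon/p_k$. This proves
\eqref{eq:stab}. The case $\epsilon=0$ is uniqueness.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

Fix $\ell,j,m$ and abbreviate
\[
\bx_k=\frac{\widehat\bh_{\ell,\ell,k}}{\sqrt K},\qquad
\by=\frac{\bh_{\ell,j,m}}{\sqrt K},\qquad
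\bH=[\bx_1,\dots,\bx_K],\qquad
\bY=[\bH,\by],
\]
\[
\bQ=(\bI+t\bH\bH\He)^{-1},\qquad
\oQ=\E[\bQ],\qquad
X=\by\He\bQ\bx_m,\qquad
Z=\by\He\bQ\by.
\]
Thus $Z=Z_{\ell,j,m}(t)$, and $X=X_{j,m}(t)$ when $\ell=j$. By \eqref{eq:cov},
the matrices
\[
\bC_k=\E[\bx_k\bx_k\He]=\frac{\bPhi_{\ell,\ell,k}}K,\qquad
\bD=\E[\bx_m\by\He]=\frac{\bPhi_{\ell,j,m}}K,\qquad
\bR=\E[\by\by\He]=\frac{\bR_{\ell,j,m}}K
\]
have norm at most $c/K$. We repeatedly use the bound
$|\tr{\bf A}|\le cK\|{\bf A}\|$ for $M\times M$ matrices. With these $\bC_k$,
the system \eqref{eq:T} is the one solved in Lemma~\ref{lem:compare}, through
\begin{equation}\label{eq:dict}
p_k=\frac1{1+t\delta_{\ell,k}(t)},\qquad
\bT:=\bT_\ell(t)=\bF(\bp),\qquad
\delta_{\ell,k}(t)=\tr(\bC_k\bT).
\end{equation}

\subsection{Controlling the Variances}

Let each of $\bu,\bv$ be a column of $\bY$ or a deterministic unit vector. We
claim that, for fixed $t\ge0$ and $n\ge0$,
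\begin{equation}\label{eq:var}
\var\big(\bv\He\bQ^{(n)}(t)\bu\big)=\Oh(K^{-1}),
\end{equation}
uniformly in $\bu$ and $\bv$. This contains \eqref{eq:vars}.

The columns of $\bY$ are independent, apart from the pair $(\bx_m,\by)$. The
covariance $\bGam$ of the stacked columns therefore satisfies
$\|\bGam\|\le2c/K$. In particular, for unit vectors $\be,\be'$, the variable
$\be\He\bY\be'$ is complex Gaussian with variance at most $2c/K$.
Lemma~\ref{lem:net} and a union bound give
\[
\mathbb P(\|\bY\|>s)\le\min\big\{1,\;81^{M+K+1}e^{-Ks^2/(8c)}\big\}
\le81^{c+2}e^{-s^2/(8c)},
\]
where we used $M+K+1\le(c+2)K$ and $\min\{1,x^K\}\le x$. Hence every moment of
$\|\bY\|$ is bounded independently of $M$ and $K$.

Now $f(\bY)=\bv\He\bQ^{(n)}(t)\bu=(-1)^nn!\,\bv\He(\bH\bH\He)^n\bQ^{n+1}\bu$ is a
product of a fixed number of factors $\bv\He,\bH,\bH\He,\bQ,\bu$. Since
$\|\bQ\|\le1$ and $d\bQ=-t\bQ\,d(\bH\bH\He)\,\bQ$, each factor has norm at most
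$1+\|\bY\|$, and its differential has norm at most $(1+2t\|\bY\|)\|d\bY\|_F$. By
the product rule, $|f|$ and $\|df\|$ are bounded by a polynomial in $\|\bY\|$
that depends only on $n$ and $t$. Thus $\E\|df\|^2=\Oh(1)$, and \eqref{eq:pn}
gives \eqref{eq:var}.

\subsection{One Identity for All the Means}

Let $\bu=\bv=\bx_k$ for some $k$, or let $k=m$ and $\bu,\bv\in\{\bx_m,\by\}$. In
both cases, $\bv$ is independent of every column of $\bH$ other than $\bx_k$.
With the conjugate variables held constant, the differential of $\bQ\bu$ is
\[
\bQ\,d\bu-t\sum_{r=1}^K(\bx_r\He\bQ\bu)\,\bQ\,d\bx_r.
\]
By \eqref{eq:ibp}, we obtain $\E[\bQ\bu\,v_i^*]$ by replacing $d\bY$ with
$\E[\bY v_i^*]$ in this expression and taking the expectation. Only the term
$r=k$ of the sum remains. Collecting the columns $i=1,\dots,M$ gives
\begin{equation}\label{eq:exact}
\E[\bQ\bu\bv\He]=\oQ\,\E[\bu\bv\He]
-t\,\E\big[(\bx_k\He\bQ\bu)\bQ\big]\,\E[\bx_k\bv\He].
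\end{equation}
Put $\boldsymbol\Delta=\E[(\bx_k\He\bQ\bu)\bQ]-\E[\bx_k\He\bQ\bu]\,\oQ$. For unit
vectors $\be,\be'$, the Cauchy--Schwarz inequality and \eqref{eq:var} give
\begin{equation}\label{eq:Delta}
|\be\He\boldsymbol\Delta\be'|\le
\sqrt{\var(\bx_k\He\bQ\bu)\var(\be\He\bQ\be')}=\Oh(K^{-1}).
\end{equation}
Thus $\|\boldsymbol\Delta\|=\Oh(K^{-1})$. Since $\|\E[\bx_k\bv\He]\|\le c/K$,
equation \eqref{eq:exact} becomes
\begin{equation}\label{eq:key}
\boxed{\;\E[\bQ\bu\bv\He]
=\oQ\Big(\E[\bu\bv\He]-t\,\E[\bx_k\He\bQ\bu]\,\E[\bx_k\bv\He]\Big)
+\Oh(K^{-2}).\;}
\end{equation}

Let $q_k=1-t\,\E[\bx_k\He\bQ\bx_k]$. This is the mean of the $k$th diagonal
entry of $\bI-t\bH\He\bQ\bH=(\bI+t\bH\He\bH)^{-1}$, so $0<q_k\le1$. For
$\bu=\bv=\bx_k$, identity \eqref{eq:key} reads
$\E[\bQ\bx_k\bx_k\He]=q_k\oQ\bC_k+\Oh(K^{-2})$. We insert this into the
expectation of $\bQ=\bI-t\sum_k\bQ\bx_k\bx_k\He$, and we insert its trace into
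the definition of $q_k$:
\begin{align}
\oQ&=\bI-t\sum_{k=1}^Kq_k\oQ\bC_k+\Oh(K^{-1}),\label{eq:s1}\\
q_k&=1-tq_k\tr(\oQ\bC_k)+\Oh(K^{-1}).\label{eq:s2}
\end{align}
The traces of \eqref{eq:key} for $(\bu,\bv)=(\bx_m,\by)$ and
$(\bu,\bv)=(\by,\by)$ are
\begin{align}
\E[X]&=q_m\tr(\oQ\bD)+\Oh(K^{-1}),\label{eq:s3}\\
\E[Z]&=\tr(\oQ\bR)-t\,\E[X]^*\tr(\oQ\bD)+\Oh(K^{-1}).\label{eq:s4}
\end{align}

\subsection{Controlling $\E[X]$ and $\E[Z]$}

Equation \eqref{eq:s1} says that $\oQ\,\bF(\bq)^{-1}=\bI+\Oh(K^{-1})$. As
$\|\bF(\bq)\|\le1$, we get $\oQ=\bF(\bq)+\Oh(K^{-1})$. Then \eqref{eq:s2} says
that $\psi_k(\bq)=1+\Oh(K^{-1})$, uniformly in $k$. Since $\tr\bC_k\le c^2$,
Lemma~\ref{lem:compare} yields $\max_k|q_k-p_k|=\Oh(K^{-1})$. Consequently,
\[
\oQ-\bT=t\,\bF(\bq)\Big(\sum_{k=1}^K(p_k-q_k)\bC_k\Big)\bF(\bp)+\Oh(K^{-1})
=\Oh(K^{-1}).
\]
We may therefore replace $(\oQ,q_m)$ by $(\bT,p_m)$ in \eqref{eq:s3} and
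\eqref{eq:s4}:
\[
\E[X]=p_m\tr(\bT\bD)+\Oh(K^{-1}),\qquad
\E[Z]=\tr(\bT\bR)-tp_m|\tr(\bT\bD)|^2+\Oh(K^{-1}).
\]
By \eqref{eq:dict}, the main term of $\E[Z]$ is $\overline Z_{\ell,j,m}(t)$. When
$\ell=j$, we have $\bD=\bC_m$, so the main term of $\E[X]$ is
$p_m\delta_{j,m}(t)=\overline X_{j,m}(t)$. This proves \eqref{eq:means} and
completes the proof of the theorem. \qed

\section{Proof of Corollary~\ref{cor:der}}\label{app:der}

We keep the notation of Appendix~\ref{app:main} and differentiate
\eqref{eq:s1}--\eqref{eq:s4} at $t=0$. Since
$\|\bQ^{(n)}(t)\|\le n!\,\|\bY\|^{2n}$ for all $t\ge0$, derivatives commute with
expectations, and each derivative of $\oQ$, $q_k$, and $\E[X]$ is $\Oh(1)$. The
remainder in \eqref{eq:key} is exactly $-t\boldsymbol\Delta\,\E[\bx_k\bv\He]$. By
the Leibniz rule, $\be\He\boldsymbol\Delta^{(n)}\be'$ is a fixed linear
combination of covariances between derivatives of $\bx_k\He\bQ\bu$ and of
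$\be\He\bQ\be'$. As in \eqref{eq:Delta}, each is $\Oh(K^{-1})$ by
\eqref{eq:var}. Hence the remainders in \eqref{eq:s1}--\eqref{eq:s4} are still
$\Oh(K^{-1})$ after $n$ differentiations at zero.

At $t=0$, the map $\bq\mapsto(\psi_k(\bq))_k$ is the identity. By the implicit
function theorem and the uniqueness in Lemma~\ref{lem:compare}, $\bp$ and $\bT$
are smooth in $t$ at zero. Moreover, \eqref{eq:s1}--\eqref{eq:s4} hold without
remainders when $(\oQ,\bq,\E[X],\E[Z])$ is replaced by
$(\bT,\bp,p_m\tr(\bT\bD),\overline Z_{\ell,j,m})$.

We show by induction on $n$ that
\begin{equation}\label{eq:ind}
\big\|\oQ^{(n)}-\bT^{(n)}\big\|+\max_k\big|q_k^{(n)}-p_k^{(n)}\big|=\Oh(K^{-1}).
\end{equation}
For $n=0$, the left side is zero. For $n\ge1$, equations \eqref{eq:s1} and
\eqref{eq:s2} and their exact versions give
\begin{align*}
\oQ^{(n)}-\bT^{(n)}&=-n\sum_{k=1}^K\big(q_k\oQ-p_k\bT\big)^{(n-1)}\bC_k+\Oh(K^{-1}),\\
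q_k^{(n)}-p_k^{(n)}&=-n\tr\Big(\big(q_k\oQ-p_k\bT\big)^{(n-1)}\bC_k\Big)+\Oh(K^{-1}).
\end{align*}
By the induction hypothesis, the derivatives of $p_k$ and $\bT$ of order below
$n$ are within $\Oh(K^{-1})$ of the bounded derivatives of $q_k$ and $\oQ$. The
Leibniz rule then gives $(q_k\oQ-p_k\bT)^{(n-1)}=\Oh(K^{-1})$, uniformly in $k$.
Since $\|\bC_k\|\le c/K$, this proves \eqref{eq:ind}. Inserting \eqref{eq:ind}
into the derivatives of \eqref{eq:s3}, and then into those of \eqref{eq:s4},
proves the corollary. \qed

\end{document}
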